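\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{\textbf{Main Problem}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gl}{gl.dim}

\title{On the global dimension of partial crossed products}
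\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field, and let a group $G$ act partially on a compact, metrizable, totally disconnected space $X$. For semi-saturated partial actions of free groups, Steinberg proved that the crossed product $KX\rtimes G$ has global dimension at most two, and conjectured that it is hereditary. We disprove the conjecture, even for simple algebras, and determine when it holds in rank one and for actions of finite type. Our tool is the universal globalization of a partial representation.
The main result concerns a Poincar\'e duality group of dimension $d$: the global dimension is $d+1$ exactly when the globalization of $X$ has a compact minimal subset that fails to be \emph{approachable}. In particular, the algebra of a minimal homeomorphism is hereditary. For free groups of any finite rank, we also characterize the semi-saturated actions whose algebra is quasi-free.
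\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Many algebras defined by generators and relations are crossed products $KX\rtimes G$ of partial actions on totally disconnected spaces. Examples are partial group algebras, Leavitt path algebras of finite graphs, and the tame algebras of separated graphs \cite{Exel,AE}. In the last two cases the group is free and the partial action is semi-saturated, that is, generated by one partial homeomorphism for each free generator.

Free group algebras and Leavitt path algebras are hereditary: their left ideals are projective (see \cite{AG}). Steinberg recently proved that every semi-saturated partial action of a free group on a compact, metrizable, totally disconnected space gives an algebra of global dimension at most two \cite[Theorem C]{St}. He conjectured that all these algebras are hereditary \cite[Section 5]{St}. This leads to the following problem.

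\begin{problem}
Is $KX\rtimes F$ hereditary for every semi-saturated partial action of a free group $F$? If not, which feature of the dynamics decides the global dimension?
\end{problem}

The first question has a negative answer. A degenerate counterexample is easy to find, since the trivial action of $\mathbb Z$ on the Cantor set will do. But the conjecture cannot be repaired by excluding such actions. In every finite rank at least two it fails for a free minimal action, and it also fails for a minimal Deaconu--Renault system. The algebras are simple in both cases (Theorem~\ref{t: counterexamples}).

Most of this paper is about the second question. Call a compact invariant set \emph{approachable} if all nearby points can be moved arbitrarily close to it without first moving far from it. For a Poincar\'e duality group of dimension $d$, we prove that the global dimension is $d+1$ if some compact minimal subset of the globalization is not approachable, and at most $d$ otherwise (Theorem~\ref{t: main}). The case $G=\mathbb Z$ solves the Main Problem in rank one. In higher rank we solve it for actions of finite type, by a condition on a finite graph (Theorem~\ref{t: finite type}). For all semi-saturated actions of finite rank, we characterize the stronger property of being quasi-free (Theorem~\ref{t: quasi-free}). We do not obtain a criterion for heredity covering every action of rank at least two; see Remark~\ref{r: limits}.

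The method comes from Jerez \cite{Jerez}, who showed that the universal globalization $\Lambda$ of partial representations is exact and turns partial group homology into ordinary group homology. We apply $\Lambda$ to modules over a partial crossed product. The derived functors then become group (co)homology, where Poincar\'e duality is available. Several other ideas have precedents. Steinberg obtained his bound from a spectral sequence analogous to the one in Theorem~\ref{t: Tor and Ext}. For Noetherian Ore extensions, the top global dimension is detected by modules that are finitely generated over the coefficient ring \cite{Go,RS}, and Lemma~\ref{l: flat} is a substitute for this principle. Approachability is modelled on the non-saddle sets of topological dynamics \cite{Bh}. Paths with a choice at both ends appear in the work of Ara and Lolk on separated graphs \cite{AL,Lo}.

The first section fixes notation and states the results we quote. The second extends the homology theorem of \cite{Jerez} to partial crossed products and constructs the modules that detect obstructions. The third contains the main results.

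\section{Preliminaries}

We fix a field $K$, and all groups are countable. A \emph{space} is a second countable, locally compact, totally disconnected Hausdorff space. Every open subset of a space is a countable disjoint union of compact open sets. We write $KY$ for the algebra of compactly supported, locally constant functions $Y\to K$, and $1_E$ for the characteristic function of $E$. Modules are left modules and are unitary: $M=SM$ for a module $M$ over a possibly non-unital ring $S$. Projective and flat dimension are denoted by $\pd$ and $\fd$.

\subsection{Partial actions and their crossed products}

\begin{definition}
A \textbf{partial action} $\theta$ of $G$ on a compact space $X$ is a family of homeomorphisms $\theta_g\colon X_{g^{-1}}\to X_g$ between clopen subsets, such that $\theta_1=\mathrm{id}_X$ and $\theta_{gh}$ extends $\theta_g\theta_h$. If $G$ is free on a set $B$, then $\theta$ is \textbf{semi-saturated} if $\theta_g=\theta_{\sigma_k}\cdots\theta_{\sigma_1}$ for every reduced word $g=\sigma_k\cdots\sigma_1$ in $B\cup B^{-1}$.
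\end{definition}

Any family $(\theta_b)_{b\in B}$ of homeomorphisms between clopen subsets generates a unique semi-saturated partial action \cite[Proposition 4.10]{Exel}.

\begin{theorem}[\cite{Ab,KL}]
For a partial action $\theta$ on a compact space $X$ there is a $G$-space $Y$, unique up to isomorphism, that contains $X$ as a compact open subset and satisfies $Y=GX$, $X_g=X\cap gX$ and $\theta_g(x)=gx$. Every continuous equivariant map from $X$ to a $G$-space extends uniquely to a continuous equivariant map on $Y$.
\end{theorem}

We call $Y$ the \textbf{globalization} of $\theta$. It is Hausdorff because the domains are clopen. For any $G$-space $Y$ we put
\[
    C:=KY,\qquad S:=C\rtimes G .
\]
An $S$-module is a $C$-module with a $K$-linear action of $G$ such that $g(am)=(ga)(gm)$. When $Y$ is the globalization of $\theta$, the partial crossed product is the corner
\[
    R:=KX\rtimes_\theta G=1_XS1_X ,
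\]
and $S1_XS=S$ (see \cite{DE}). This is the groupoid algebra $K[G\ltimes X]$ of \cite{St}.

The \textbf{stalk} of a $C$-module $M$ at $y\in Y$ is $M_y:=M/\{a\in C: a(y)=0\}M$. The image $m_y$ of $m$ vanishes exactly when $1_Em=0$ for some compact open $E\ni y$. Hence an equality of germs holds on a neighbourhood, and the support $\{y: m_y\ne0\}$ is compact. It is empty only for $m=0$. For $W$ open and $Z$ closed, we write $M_W:=KW\cdot M$ and $M|_Z:=M/M_{Y\setminus Z}$.

\subsection{Homological dimensions}

\begin{proposition}[\cite{Au,Je}]\label{p: quoted}
Let $R$ be a unital $K$-algebra of countable dimension.
\begin{enumerate}[(i)]
    \item $\gl R$ is the supremum of the projective dimensions of the cyclic modules.
    \item If $M$ is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have projective dimension at most $d$, then $\pd M\le d$.
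    \item If $M$ has countable dimension over $K$, then $\pd M\le \fd M+1$.
\end{enumerate}
\end{proposition}

An algebra is \textbf{quasi-free} if it has projective dimension at most one as a bimodule over itself. Quasi-free algebras are hereditary \cite{CQ}.

A group $G$ is a \textbf{Poincar\'e duality group} of dimension $d$ over $K$ if it is of type FP over $K$ and $H^\bullet(G,KG)$ is a one-dimensional module $\omega$ concentrated in degree $d$. Such a group is finitely generated, $\cd_KG=d$, and
\begin{equation}\label{eq: duality}
    H^i(G,E)\cong H_{d-i}(G,\omega\otimes E)
\end{equation}
for every $KG$-module $E$ \cite{Bi}. Examples are $\mathbb Z^d$, torsion-free polycyclic groups, and fundamental groups of closed aspherical manifolds.

\section{Globalization of modules over partial crossed products}

Let $\theta$ be a partial action with globalization $Y$. Every $R$-module $M$ is a partial representation of $G$ through the elements $[g]:=1_Xg1_X$. Put $e_g:=[g][g^{-1}]=1_{X_g}$. The universal globalization of \cite{Jerez} is the $G$-module
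\[
    \Lambda(M)=(KG\otimes M)\big/\big\langle\, gh\otimes e_{h^{-1}}m-g\otimes[h]m : g,h\in G,\ m\in M\,\big\rangle .
\]

\begin{proposition}\label{p: equivalence}
The functor $M\mapsto 1_XM$ is an equivalence from $S$-modules to $R$-modules, and it preserves $\pd$ and $\fd$. Its inverse, on underlying $G$-modules, is $\Lambda$.
\end{proposition}

\begin{proof}
The first assertion is Morita theory for the full idempotent $1_X$. For the second, let $M$ be an $S$-module. We have $he_{h^{-1}}m=[h]m$ for $m\in1_XM$, so $g\otimes m\mapsto gm$ defines a map $\Lambda(1_XM)\to M$. It is onto because $Y=GX$.

For injectivity we use the induction by which exactness of $\Lambda$ is proved in \cite[Section 3]{Jerez}. Suppose that $z=\sum_{i=0}^ng_i\otimes m_i$ maps to zero. After a translation, $g_0=1$. Multiplying by $1_X$ gives $m_0=-\sum_{i\ge1}[g_i]m_i$. Therefore $z=\sum_{i\ge1}g_i\otimes(m_i-e_{g_i^{-1}}m_i)$, which has fewer terms. By induction, $z=0$.
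\end{proof}

In the rest of this section $Y$ is any $G$-space. An $S$-module $M'$ is also a right $S$-module, by $m'a:=am'$ and $m'g:=g^{-1}m'$, and all right modules arise in this way.

\begin{theorem}\label{t: Tor and Ext}
Let $M$, $M'$ and $N$ be $S$-modules.
\begin{enumerate}[(i)]
    \item $\Tor_i^S(M',M)\cong H_i(G,M'\otimes_CM)$, where $G$ acts diagonally.
    \item If $\cd_KG\le d$, then $\pd M\le d+1$ and $\Ext_S^{d+1}(M,N)\cong H^d\big(G,\Ext^1_C(M,N)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $C$ is a direct sum of unital rings $KE$ with $E$ compact open. Each of them is von Neumann regular, and its ideals have the form $KU$ with $U$ open, so they are projective. Thus every $C$-module is flat and has projective dimension at most one.

The modules $S1_E=\bigoplus_g g\,KE$ are projective generators, and they are projective over $C$. Let $P_\bullet\to M$ be a resolution by direct sums of them.

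The $KG$-module $M'\otimes_CS1_E=\bigoplus_g g(1_EM')$ is free. Hence $M'\otimes_CP_\bullet$ is a free resolution of $M'\otimes_CM$. Its complex of coinvariants is $M'\otimes_SP_\bullet$, which proves (i).

Similarly, $\Hom_C(S1_E,N)=\prod_g g(1_EN)$ is coinduced. So $\Hom_C(P_\bullet,N)$ is a complex of acyclic $G$-modules with invariants $\Hom_S(P_\bullet,N)$. This gives a spectral sequence
\[
    H^p\big(G,\Ext_C^q(M,N)\big)\Rightarrow\Ext_S^{p+q}(M,N).
\]
It is concentrated in $p\le d$ and $q\le1$, and (ii) follows.
\end{proof}

\begin{remark}[\textbf{Partial group homology}]\label{r: Bernoulli}
For the partial Bernoulli action on $X=\{x\subseteq G:1\in x\}$ one has $R=K_{par}G$ \cite{Exel}. Taking $M'=C$ in (i) then recovers the isomorphism $H^{par}_\bullet(G,-)\cong H_\bullet(G,\Lambda(-))$ of \cite{Jerez}.
\end{remark}

\begin{lemma}\label{l: subgroup}
Let $H\le G$ and $S_H:=C\rtimes H$. For an $S_H$-module $M$, the module $\Ind M:=S\otimes_{S_H}M$ satisfies $\pd_S\Ind M=\pd_{S_H}M$.
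\end{lemma}

\begin{proof}
We have $\Ind M=\bigoplus_{gH}gM$, so induction is exact and $M$ is a direct summand of the restriction of $\Ind M$. Induction sends $S_H1_E$ to $S1_E$, and restriction sends $S1_E$ to $\bigoplus_{Hg}S_H1_{gE}$. Both functors are therefore exact and preserve projectives, which gives the two inequalities.
\end{proof}

\subsection{Closed invariant sets}

Let $Z\subseteq Y$ be closed and invariant, and let $U:=Y\setminus Z$. The sequence $0\to KU\to C\to KZ\to0$ is a projective resolution over $C$.

Given points $y_1,y_2,\ldots$ of $U$, define the \textbf{test module} $N$ to be the vector space with basis $\{n_{j,g}: j\ge1,\ g\in G\}$ and actions
\[
    a\,n_{j,g}:=a(gy_j)\,n_{j,g},\qquad h\,n_{j,g}:=n_{j,hg}.
\]
We say that the pair $(j,g)$ lies \emph{over} the point $gy_j$. For $W\in\{U,Y\}$, let $\Phi(W)$ consist of the $K$-valued functions $f(j,g)$ that take only finitely many nonzero values, counted by pairs, over each compact subset of $W$. The group acts by $(hf)(j,g)=f(j,h^{-1}g)$.

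\begin{lemma}\label{l: test}
For the test module, $\Ext^1_C(KZ,N)\cong\Phi(U)/\Phi(Y)$ as $G$-modules.
\end{lemma}

\begin{proof}
Partition $W$ into compact open sets $E_n$. Then $\Hom_C(KW,N)=\prod_n1_{E_n}N$, and $1_{E_n}N$ is spanned by the basis vectors over $E_n$. A compact subset of $W$ meets only finitely many $E_n$, so this product is $\Phi(W)$. Now use the resolution above.
\end{proof}

\section{The global dimension problem}

Let $\Sigma=\Sigma^{-1}$ be a finite generating set of $G$. A \textbf{path in} $V\subseteq Y$ is a sequence $y_0,\ldots,y_k$ of points of $V$, together with letters $\sigma_i\in\Sigma$ such that $y_i=\sigma_iy_{i-1}$.

\begin{definition}
A nonempty compact invariant set $Z\subseteq Y$ is \textbf{approachable} if every neighbourhood $V$ of $Z$ contains a neighbourhood $V'$ of $Z$ with the following property: each point of $V'$ can be joined, by a path in $V$, to any given neighbourhood of $Z$.
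\end{definition}

A \textbf{compact minimal set} is a minimal nonempty compact invariant set. By Zorn's lemma, every nonempty compact invariant set contains one.

\subsection{Poincar\'e duality groups}

In this subsection $G$ is a Poincar\'e duality group of dimension $d\ge1$ over $K$, and $Y$ is a $G$-space. Tensoring with $\omega$ is an autoequivalence of the category of $S$-modules. Thus Theorem~\ref{t: Tor and Ext} and \eqref{eq: duality} give
\begin{align}
    \pd M\le d &\iff \Ext^1_C(M,N)_G=0 \text{ for all $S$-modules } N, \label{eq: pd}\\
    \fd M\le d-1 &\iff (M'\otimes_CM)^G=0 \text{ for all $S$-modules } M'. \label{eq: fd}
\end{align}
The coinvariants of a $G$-module $E$ are $E_G=E/\sum_{\sigma\in\Sigma}(1-\sigma)E$.

\begin{proposition}\label{p: not approachable}
If a nonempty compact invariant set $Z$ is not approachable, then $\pd KZ=d+1$.
\end{proposition}

\begin{proof}
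Let $V$ be a neighbourhood for which the definition fails. It also fails for smaller neighbourhoods, so we may take $V$ compact open. There are points $y_j\in V$ that accumulate only on $Z$, and open neighbourhoods $W_j$ of $Z$, such that no path in $V$ joins $y_j$ to $W_j$. In particular $y_j\in U=Y\setminus Z$.

Form the test module, and define $\phi\in\Phi(U)$ by $\phi(j,1)=1$ and $\phi(j,g)=0$ for $g\ne1$. By \eqref{eq: pd} and Lemma~\ref{l: test}, it suffices to rule out an equation
\begin{equation}\label{eq: boundary}
    \phi=\psi+\sum_{\sigma\in\Sigma}(1-\sigma)f_\sigma,\qquad \psi\in\Phi(Y),\ f_\sigma\in\Phi(U).
\end{equation}
Let $T_j\subseteq G$ consist of the products $\sigma_k\cdots\sigma_1$ along paths in $V$ that start at $y_j$. Then $T_jy_j$ lies in the compact subset $V\setminus W_j$ of $U$. Every function in \eqref{eq: boundary} therefore has finite support on $\{j\}\times T_j$, and summing over this set gives
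\[
    1=\sum_{g\in T_j}\psi(j,g)+\sum_{\sigma\in\Sigma}\Big(\sum_{g\in T_j}f_\sigma(j,g)-\sum_{g\in\sigma^{-1}T_j}f_\sigma(j,g)\Big).
\]
The first sum involves only pairs over the compact set $V$, so it vanishes for large $j$. After cancellation, the term indexed by $\sigma$ involves only those $g$ in the symmetric difference $T_j\triangle\sigma^{-1}T_j$. For such $g$ we have $gy_j\in V\triangle\sigma^{-1}V$. This set is compact, and it is disjoint from $Z$ because $Z$ is invariant. Hence these terms also vanish for large $j$, a contradiction.
\end{proof}

A \textbf{bundle} over a compact invariant set $Z$ is an $S$-module that is isomorphic to $(KZ)^r$ as a $C$-module, for some $r\ge1$.

\begin{proposition}\label{p: approachable}
If $Z$ is approachable, then every bundle $M$ over $Z$ satisfies $\pd M\le d$.
\end{proposition}

\begin{proof}
We verify \eqref{eq: pd} by pushing a given class towards $Z$. Let $U=Y\setminus Z$, and let $N$ be an $S$-module.

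\textbf{Step 1}. Identify $M$ with $(KZ)^r$. Each $\sigma\in\Sigma$ acts as translation by $\sigma$, followed by multiplication by a locally constant function $Z\to GL_r(K)$. Extend this function to a locally constant function $Y\to GL_r(K)$. We obtain a $\sigma$-semilinear automorphism $\tilde\sigma$ of the resolution $0\to(KU)^r\to C^r\to M\to0$. By the comparison theorem, the action of $\sigma$ on $\Ext^1_C(M,N)$ is induced by the operator
\[
    t_\sigma\phi:=\sigma\circ\phi\circ\tilde\sigma^{-1}\qquad\text{on}\qquad \mathcal H:=\Hom_C((KU)^r,N).
\]

Locally constant functions on $U$ act on $\mathcal H$. For $E$ clopen in $U$, we say that $\phi$ is \emph{supported in} $E$ if $1_E\phi=\phi$. In that case $t_\sigma\phi$ is supported in $\sigma E$. A family in $\mathcal H$ whose supports are locally finite in $U$ can be summed, and $t_\sigma$ commutes with such sums. If $\phi$ is supported in a set $E\subseteq U$ that is clopen in $Y$, then $\phi$ extends to $C^r$ and represents zero in $\Ext^1_C(M,N)$.

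\textbf{Step 2}. Choose compact open neighbourhoods $V_0\supseteq V_1\supseteq\cdots$ with intersection $Z$, such that each point of $V_j$ can be joined in $V_{j-1}$ to any neighbourhood of $Z$. Let $j\ge1$, and let $u\in\mathcal H$ be supported in a compact open subset $E$ of $V_j\cap U$.

By compactness, $E$ has a finite partition into compact open sets, each of which is carried into $V_{j+1}$ by one word $\sigma_k\cdots\sigma_1$, with all intermediate translates inside $V_{j-1}$. These translates lie in $U$. Telescoping along the words gives
\begin{equation}\label{eq: push}
    u-u'=\sum_{\sigma\in\Sigma}(1-t_\sigma)f_\sigma ,
\end{equation}
where $u'$ has compact support in $V_{j+1}\cap U$, and each $f_\sigma$ has compact support in $V_{j-1}\cap U$.

\textbf{Step 3}. Write a given $\phi\in\mathcal H$ as $\phi_0+\sum_{j\ge1}\phi_j$, with $\phi_0$ supported in $Y\setminus V_1$ and $\phi_j$ supported in $V_j\setminus V_{j+1}$. Put $u_1:=\phi_1$. Given $u_j$, apply \eqref{eq: push} to obtain $u_j'$ and $f_{j,\sigma}$, and put $u_{j+1}:=u_j'+\phi_{j+1}$. Then
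\[
    \sum_{j=1}^m\phi_j-u_m'=\sum_{\sigma\in\Sigma}(1-t_\sigma)\sum_{j=1}^mf_{j,\sigma}.
\]
A compact subset of $U$ misses $V_j$ for large $j$. So the sums are locally finite, and we may let $m\to\infty$. This shows that $\phi-\phi_0\in\sum_\sigma(1-t_\sigma)\mathcal H$. Since $\phi_0$ represents zero, $\Ext^1_C(M,N)_G=0$.
\end{proof}

By the last two propositions, approachability does not depend on $\Sigma$ for these groups.

\begin{lemma}\label{l: flat}
Let $M$ be an $S$-module. Suppose that, for every compact minimal set $Z$, no submodule of $M|_Z$ is a bundle over $Z$. Then $\fd M\le d-1$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq: fd}, there is a nonzero invariant element $\xi\in M'\otimes_CM$. Its support is compact and invariant, so it contains a compact minimal set $Z$. For $y\in Z$, let $L_y\subseteq M_y$ be the smallest subspace with $\xi_y\in M'_y\otimes L_y$. Its dimension $r(y)\ge1$ is the rank of the tensor $\xi_y$.

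Fix $y\in Z$ and choose $m_i'\in M'$ and $m_i\in M$, for $1\le i\le r(y)$, such that $\xi=\sum_im_i'\otimes m_i$ at $y$. This equality holds near $y$, so $r$ is upper semicontinuous. It is also invariant. The sets $\{r\ge k\}$ are thus closed and invariant, and $r$ is constant on $Z$ by minimality. Consequently the germs of the $m_i$ form a basis of $L_{y'}$ for all $y'\in Z$ near $y$.

Let $L:=\{m\in M|_Z: m_y\in L_y \text{ for all } y\in Z\}$. It is an $S$-submodule because $\xi$ is invariant. By the previous paragraph it is free of rank $r$ over $KZ$ locally, and hence globally, after partitioning $Z$ into compact open sets. So $L$ is a bundle, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{t: main}
Let $G$ be a Poincar\'e duality group of dimension $d\ge1$ over $K$. Let $\theta$ be a partial action of $G$ on a compact space $X$, with globalization $Y$ and crossed product $R$.
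\begin{enumerate}[(i)]
    \item If some compact minimal subset of $Y$ is not approachable, then $\gl R=d+1$.
    \item If $Y$ has compact minimal subsets and all of them are approachable, then $\gl R=d$.
    \item If $Y$ has no compact minimal subset, then $\gl R\le d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p: equivalence} we may work with $S$-modules and apply Proposition~\ref{p: quoted} to them. Item (i) follows from Theorem~\ref{t: Tor and Ext} and Proposition~\ref{p: not approachable}. If $Z$ is a compact minimal set, then $1_Z$ is a nonzero invariant element of $C\otimes_CKZ$. Hence $\fd KZ\ge d$ by \eqref{eq: fd}, which gives the lower bound in (ii).

It remains to prove that $\pd M\le d$ for every module $M$ of countable dimension, assuming that all compact minimal sets are approachable.

Suppose first that $M=M|_Z$ for a compact minimal set $Z$. Build a continuous chain of submodules $M_\alpha$, starting at $0$, in which each $M_{\alpha+1}/M_\alpha$ is a bundle over $Z$. Stop when $M/M_\alpha$ contains no such bundle. This last quotient restricts to zero on the other compact minimal sets, since they are disjoint from $Z$. By Lemma~\ref{l: flat} it has flat dimension at most $d-1$, and so projective dimension at most $d$. Propositions~\ref{p: approachable} and \ref{p: quoted}(ii) now give $\pd M\le d$.

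In general, let $D$ be the union of the compact minimal sets. Each of them, say $Z$, has an open neighbourhood in which the orbit closure of every point meets $Z$. This neighbourhood meets no other compact minimal set, so $Z$ is open in $\overline D$. It follows that $W_0:=Y\setminus\overline D$ and $W_1:=W_0\cup D$ are open invariant sets, and that $KW_1/KW_0=\bigoplus_ZKZ$. Consider the filtration
\[
    0\subseteq M_{W_0}\subseteq M_{W_1}\subseteq M .
\]
The first and last quotients restrict to zero on every compact minimal set. They have projective dimension at most $d$ by Lemma~\ref{l: flat} and Proposition~\ref{p: quoted}(iii). The middle quotient is a direct sum of modules of the kind just treated. Hence $\pd M\le d$.
\end{proof}

\begin{corollary}\label{c: minimal}
If $G$ acts globally and minimally on a nonempty compact space $X$, then $\gl(KX\rtimes G)=d$. In particular, $KX\rtimes\mathbb Z$ is hereditary for every minimal homeomorphism of $X$.
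\end{corollary}

\begin{proof}
The only compact minimal set is $X=Y$, and it is approachable by paths of length zero.
\end{proof}

Thus the finitely generated simple algebras of minimal subshifts, whose growth is studied in \cite{Ne}, are hereditary.

\begin{example}
For the partial Bernoulli action of Remark~\ref{r: Bernoulli}, the fixed point $G\in X$ is a limit of finite sets. Paths in $X$ from a finite set reach only finitely many points, so $\{G\}$ is not approachable. Hence $\gl K_{par}G=d+1$. This is one more than the partial cohomological dimension of $G$, which is $d$ by \cite{Jerez}.
\end{example}

\subsection{Free groups}

From now on $F$ is free on a finite set $B$, and $\Sigma=B\cup B^{-1}$. A path is \textbf{reduced} if $\sigma_{i+1}\ne\sigma_i^{-1}$ for all $i$. Since $\cd_KF\le1$, Theorem~\ref{t: Tor and Ext} gives Steinberg's bound $\gl R\le2$. We begin with rank one.

\begin{corollary}\label{c: rank one}
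Let $\theta$ be the semi-saturated partial action of $\mathbb Z$ generated by a homeomorphism $\tau$ between clopen subsets of $X$. Then $R$ is hereditary if and only if the following holds for every minimal nonempty closed set $Z\subseteq X_1\cap X_{-1}$ with $\tau Z=Z$, where $X_{-1}$ and $X_1$ are the domain and range of $\tau$. For each neighbourhood $V$ of $Z$, every point close enough to $Z$ has an infinite forward or backward orbit sequence that stays in $V$ and accumulates on $Z$.
\end{corollary}

\begin{proof}
A compact invariant subset of $Y$ is covered by finitely many translates of $X$. Each of its orbits therefore visits $X$ with bounded gaps, and lies in $X$ by semi-saturation. So the sets $Z$ in the statement are the compact minimal subsets of $Y$. The points reached from $y$ by paths in $V$ form an interval of its orbit. Such an interval meets every neighbourhood of $Z$ exactly when it contains a half-orbit that accumulates on $Z$. Now apply Theorem~\ref{t: main}.
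\end{proof}

\begin{proposition}\label{p: cyclic}
Let $\theta$ be a partial action of $F$, and let $1\ne w\in F$. If the $\langle w\rangle$-space $Y$ has a nonempty compact invariant subset that is not approachable, then $\gl R=2$.
\end{proposition}

\begin{proof}
Proposition~\ref{p: not approachable} gives a module of projective dimension two over $C\rtimes\langle w\rangle$. Apply Lemma~\ref{l: subgroup} and Proposition~\ref{p: equivalence}.
\end{proof}

\begin{theorem}\label{t: counterexamples}
Each of the following semi-saturated partial actions has $\gl R=2$ over every field.
\begin{enumerate}[(i)]
    \item The trivial action of $F\ne1$ on the Cantor set.
    \item The translation action of $F$ on its profinite completion $\widehat F$, when $|B|\ge2$.
    \item The partial action of the free group on $b_0,b_1$ on $\Omega\times\{0,1\}^{\mathbb N}$ generated by
    \[
        \theta_{b_i}(c,s):=(h_ic,\,is),
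    \]
    where $\Omega$ is the Cantor set, $h_0$ is the identity and $h_1$ is a minimal homeomorphism of $\Omega$.
\end{enumerate}
In (ii) and (iii) the algebra $R$ is simple.
\end{theorem}

\begin{proof}
A compact minimal set is not approachable if every neighbourhood of it meets another one. We check that this happens for a cyclic subgroup, and apply Proposition~\ref{p: cyclic}.

In (i), every point is fixed and none is isolated. In (iii), $b_0$ fixes the Cantor set $\Omega\times\{0^\infty\}$ pointwise. In (ii), let $H$ be the closure of $\langle b\rangle$ in $\widehat F$, where $b\in B$. The cosets $Hx$ are the minimal sets of $\langle b\rangle$. The subgroup $H$ lies in the kernel of a continuous surjection $\widehat F\to\widehat{\mathbb Z}$, so it is not open.

The algebra of a minimal, effective Hausdorff ample groupoid is simple \cite{St16}. The action in (ii) is free and minimal. In (iii), the orbit of $(c,s)$ contains $\theta_u\theta_{b_1}^k(c,s)$ for all positive words $u$ and all $k\ge0$, so it is dense. A nontrivial element with nonempty domain has the form $uv^{-1}$, with $u\ne v$ positive words. Its fixed points have at most one possible second coordinate, so they form a set with empty interior. Thus both groupoids are minimal and effective.
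\end{proof}

Example (iii) is the Deaconu--Renault system of the local homeomorphism $(c,is)\mapsto(h_i^{-1}c,s)$.

We next find the condition behind the examples that motivated the conjecture. Let $F$ act diagonally on $Y\times Y$, and let $\Delta$ and $\Delta_Y$ be the diagonals of $X\times X$ and $Y\times Y$.

\begin{definition}
A partial action of $F$ \textbf{separates properly} if $\Delta$ has a clopen neighbourhood $V$ in $X\times X$ such that, for every compact $L\subseteq V\setminus\Delta$, the reduced paths in $V$ with both ends in $L$ have bounded length.
\end{definition}

\begin{theorem}\label{t: quasi-free}
Let $\theta$ be a semi-saturated partial action of $F$ on a compact space. Then $R$ is quasi-free if and only if $\theta$ separates properly. In that case $R$ is hereditary.
\end{theorem}

\begin{proof}
Put $C':=K(Y\times Y)$ and $S':=C'\rtimes F$. We have $S\otimes S^{op}\cong C'\rtimes(F\times F)$. Under this isomorphism the bimodule $S=\bigoplus_g gC$ is induced from the module $K\Delta_Y$ of the diagonal subgroup. By Lemma~\ref{l: subgroup}, and Morita equivalence through $1_{X\times X}$, the algebra $R$ is quasi-free if and only if $\pd_{S'}K\Delta_Y\le1$.

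\textbf{Sufficiency}. Let $V$ be as in the definition. The generators, restricted to $V$, generate a semi-saturated partial action. Let $\widetilde V$ be its globalization, and let $\pi\colon\widetilde V\to Y\times Y$ be the equivariant extension of the inclusion. The map $\pi$ is a homeomorphism from each translate of $V$ onto a compact open set.

Since $\theta$ is semi-saturated, the partial action on the closed invariant subset $\Delta\subseteq V$ is $\theta$ itself. So $F\Delta$ is closed in $\widetilde V$, and $\pi$ identifies it with $\Delta_Y$. With $\widetilde U:=\widetilde V\setminus F\Delta$, we get an exact sequence of $S'$-modules
\begin{equation}\label{eq: diagonal}
    0\to K\widetilde U\to K\widetilde V\to K\Delta_Y\to0 .
\end{equation}
The space $\widetilde V$ is a disjoint union of compact open sets on which $\pi$ is injective. Hence $K\widetilde V$ is projective over $C'$, and $\pd_{S'}K\widetilde V\le1$ by Theorem~\ref{t: Tor and Ext}(ii).

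For compact $L\subseteq V\setminus\Delta$, the hypothesis says that $gL\cap L\neq\emptyset$ in $\widetilde V$ for only finitely many $g$. Thus $F$ acts properly on $\widetilde U$, and freely because it is torsion-free. Cover $V\setminus\Delta$ by compact open subsets $E_1,E_2,\ldots$, each with pairwise disjoint translates in $\widetilde U$. By properness, the sets $D_n:=E_n\setminus F(E_1\cup\cdots\cup E_{n-1})$ are compact open, and their translates partition $\widetilde U$. Therefore $K\widetilde U\cong\bigoplus_nS'1_{D_n}$ is projective. Now \eqref{eq: diagonal} gives $\pd_{S'}K\Delta_Y\le1$.

\textbf{Necessity}. Suppose that $\theta$ does not separate properly. Let $U:=(Y\times Y)\setminus\Delta_Y$, and let $V_1\supseteq V_2\supseteq\cdots$ be clopen subsets of $X\times X$ with intersection $\Delta$. We claim that there are a compact set $L\subseteq U$ and reduced paths $\gamma_j$ of positive length in $X\times X$ such that:
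\begin{enumerate}[(a)]
    \item $\gamma_j$ meets $V_j$ and lies in a compact subset of $U$;
    \item $\gamma_j$ is either bi-infinite, or finite with both ends in $L$.
\end{enumerate}
This is clear if each $V_j\setminus\Delta$ has a compact subset containing a bi-infinite reduced path. Otherwise there is an $m$ such that no set $V_m\setminus V_j$ contains one. By compactness, the reduced paths in each $V_m\setminus V_j$ then have bounded length. By assumption, some compact $L\subseteq V_m\setminus\Delta$ contains both ends of arbitrarily long reduced paths in $V_m$. These paths avoid $\Delta$, and the long ones meet $V_j$. This proves the claim.

Choose $y_j\in V_j$ on $\gamma_j$, and let $N$ be the test module of these points for the closed set $\Delta_Y$. View $\gamma_j$ as a geodesic through $1$ in a copy of the Cayley tree, whose edges join $g$ to $\sigma g$. By Theorem~\ref{t: Tor and Ext} and Lemma~\ref{l: test},
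\[
    \Ext^2_{S'}(K\Delta_Y,N)\cong\Phi(U)^B\big/\big(\Phi(Y\times Y)^B+\delta\,\Phi(U)\big),\qquad \delta f:=((1-b)f)_{b\in B}.
\]
Regard $(c_b)_{b\in B}$ as the function with value $c_b(j,g)$ on the edge from $b^{-1}g$ to $g$ in the $j$th tree. Then $\delta$ is the usual coboundary. Let $c$ take the value $1$ on one edge of $\gamma_j$ at the vertex $1$, for each $j$, and the value $0$ elsewhere. The points $y_j$ accumulate only on $\Delta$, so $c\in\Phi(U)^B$.

Suppose that $c=\psi+\delta f$, with $\psi\in\Phi(Y\times Y)^B$ and $f\in\Phi(U)$. Take the signed sum along $\gamma_j$, which has finitely many nonzero terms by (a). The left side gives $\pm1$. For large $j$, the function $\psi$ vanishes over $X\times X$ in the $j$th tree, and $f$ vanishes there over $L$. By (b), the right side telescopes to $0$. This contradiction shows that $\pd_{S'}K\Delta_Y=2$.
\end{proof}

\subsection{Partial actions of finite type}

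Let $\Gamma$ be a finite directed graph with edges labelled by $B$. We write $p\xrightarrow{b}q$, and also $q\xrightarrow{b^{-1}}p$, when there is an edge from $p$ to $q$ labelled $b$. For $\sigma\in\Sigma$, let $\Gamma(p,\sigma):=\{q: p\xrightarrow{\sigma}q\}$.

A \textbf{configuration} is a map $x$ from a subtree $T\ni1$ of the Cayley tree to the vertices of $\Gamma$, subject to the following rule. For $g\in T$ and $\sigma\in\Sigma$, we have $\sigma g\in T$ if and only if $\Gamma(x(g),\sigma)\ne\emptyset$, and in that case $x(\sigma g)\in\Gamma(x(g),\sigma)$. Any labelling of a subtree through $1$ that respects the edges of $\Gamma$ extends to a configuration, one vertex at a time.

The configurations form a compact space $X_\Gamma$. The formula $(hx)(g):=x(gh)$, for $h\in T$, defines a semi-saturated partial action of $F$ on it, which we call \textbf{of finite type}. After recoding by balls, these actions include the convex subshifts of finite type of \cite{AL}, and so the actions attached to finite bipartite separated graphs in \cite{AE}.

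\begin{definition}
A \textbf{connector} in $\Gamma$ is a path $p_0\xrightarrow{\sigma_1}p_1\cdots\xrightarrow{\sigma_n}p_n$ with $n\ge2$ and $\sigma_{i+1}\ne\sigma_i^{-1}$, such that both $\Gamma(p_1,\sigma_1^{-1})$ and $\Gamma(p_{n-1},\sigma_n)$ have at least two elements.
\end{definition}

\begin{theorem}\label{t: finite type}
Let $\Gamma$ have $e$ edges, and let $R=KX_\Gamma\rtimes F$. The following are equivalent:
\begin{enumerate}[(i)]
    \item $R$ is hereditary;
    \item $R$ is quasi-free;
    \item every connector in $\Gamma$ has length at most $2e+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that (ii) implies (i).

\textbf{(iii) implies (ii)}. We check that $V:=\{(x,y):x(1)=y(1)\}$ satisfies the definition of proper separation. For $(x,y)\in V\setminus\Delta$, let $A$ be the largest subtree through $1$ on which $x$ and $y$ are defined and agree. The reduced paths in $V$ from $(x,y)$ correspond to the geodesics in $A$ from $1$.

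Call an edge from $g\in A$ to $\sigma g$ a \emph{break} if $x(\sigma g)$ and $y(\sigma g)$ are defined and different. There is a break because $x\neq y$, and at a break $|\Gamma(x(g),\sigma)|\ge2$. Two distinct breaks are the extreme edges of a geodesic whose labels under $x$ form a connector. So any two breaks lie at distance at most $2e+2$.

Let $L\subseteq V\setminus\Delta$ be compact. There is a $\rho$ such that every pair in $L$ has a break within distance $\rho$ of $1$. A reduced path in $V$ with both ends in $L$ gives an element $h\in A$, a break within distance $\rho$ of $1$, and a break within distance $\rho$ of $h$. Its length is thus at most $2\rho+2e+4$. Theorem~\ref{t: quasi-free} applies.

\textbf{(i) implies (iii)}. Suppose that a connector has length $n>2e+2$. Then its $i$th and $l$th steps coincide, for some $2\le i<l\le n-1$. Put $\sigma:=\sigma_i=\sigma_l$. The word $w:=\sigma_l\cdots\sigma_{i+1}$ is cyclically reduced and labels a closed path at $p_i$. Use this path to label the geodesic through the powers of $w$ periodically, with label $p_i$ at $1$. Extend the labelling periodically to the side branches. This gives a configuration $z$ with $wz=z$.

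The edge from $\sigma^{-1}$ to $1$ divides the Cayley tree into half-trees $H_-\ni\sigma^{-1}$ and $H_+\ni1$. The part of the connector after its $l$th step labels a geodesic in $H_+$ starting at $1$, and there are two possible labels for its last vertex. Hence there is a configuration $z_+\ne z$ that agrees with $z$ on $H_-\cup\{1\}$. In the same way, the part before the $i$th step, read backwards, gives a configuration $z_-\ne z$ that agrees with $z$ on $H_+\cup\{\sigma^{-1}\}$. Choose $g_\pm\in H_\pm$ at which $z_\pm$ differs from $z$, in value or in being defined. Let $V$ be the clopen set of configurations that agree with $z$ at $g_+$ and $g_-$.

For $m\ge1$, let $y_m$ be the translate of $z_+$ on $H_+w^m$, the translate of $z_-$ on $H_-w^{-m}$, and $z$ elsewhere. The defining rule is local, so $y_m$ is a configuration, and $y_m\to z$. Moreover $w^{\pm m}y_m$ agrees with $z_\pm$ on $H_\pm$, so it lies outside $V$. Therefore the $\langle w\rangle$-paths in $V$ from $y_m$ reach only points $w^ky_m$ with $|k|<m$. None of these finitely many points is $z$, since $z$ is fixed and $y_m\ne z$. So $\{z\}$ is not approachable for $\langle w\rangle$, and $\gl R=2$ by Proposition~\ref{p: cyclic}.
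\end{proof}

\begin{example}
If $\Gamma$ has one vertex and one loop for each $b\in B$, there are no connectors and $R=KF$. For the Leavitt path algebra of a finite graph, let $B$ be its set of edges, acting by concatenation, and label a boundary path by its first edge, or by its vertex if it has length zero. Only inverse letters offer a choice, and no reduced path has a letter of $B$ followed by an inverse letter. Again there are no connectors. So Theorem~\ref{t: finite type} accounts for both families that suggested the conjecture. By contrast, the full shift on two symbols has connectors of every length at least two.
\end{example}

\begin{remark}[\textbf{What remains open}]\label{r: limits}
Outside finite type, a hereditary crossed product need not be quasi-free. The algebra of an odometer is hereditary by Corollary~\ref{c: minimal}. An odometer is an isometry, so it does not separate properly, and its algebra is not quasi-free by Theorem~\ref{t: quasi-free}. For a general semi-saturated action of rank at least two, Proposition~\ref{p: cyclic} gives a necessary condition for heredity and Theorem~\ref{t: quasi-free} gives a sufficient one. We do not know a dynamical condition that is both.
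\end{remark}

\end{document}
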